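\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Sharp bounds for Weyl multipliers]{Optimal smoothness and sharp weighted bounds for Weyl multipliers, with an application to the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Weyl multipliers, Mauceri's condition, Muckenhoupt weights, sharp weighted bounds, Heisenberg group.}
\subjclass[2020]{Primary: 43A80, 42B25. Secondary: 42B15, 42B20.}

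\begin{abstract}
For every real order $s$ we determine the Muckenhoupt and reverse H\"older classes of weights for which Mauceri's condition of order $s$ implies the boundedness of a Weyl multiplier on $\C^n$. All $A_p$ weights are allowed exactly when $s\ge 2n$, and in this range we find the sharp power of the $A_p$ characteristic. For $p=2$ it is $1$ when $s>2n$ and $3/2$ when $s=2n$. We also find the exact orders of Mauceri's condition on $m(\lambda)$ and $\lambda m'(\lambda)$ which make $m$ a Fourier multiplier of $L^p(\Hn)$ for all $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction and the main results}

The subject of this paper is the amount of smoothness a Weyl multiplier needs in order to satisfy weighted norm inequalities, and the related question for Fourier multipliers on the Heisenberg group. Bagchi and Thangavelu \cite{BT} gave sufficient conditions in both settings, expressed through a condition of Mauceri \cite{M}. We find the orders of smoothness which are necessary and sufficient, and the exact growth of the weighted norm with the $A_p$ characteristic.

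The model is the Euclidean theory. A bounded function on $\R^d$ satisfies H\"ormander's condition of order $s$ if its rescaled dyadic pieces are bounded in the Sobolev space $L^2_s$. For integers $d/2<s\le d$, Kurtz and Wheeden \cite{KW} proved that such a function is a Fourier multiplier of $L^p(w)$ whenever $p>d/s$ and $w\in A_{ps/d}$.

For $z=x+iy\in\C^n$ and $\phi\in L^2(\R^n)$ let
$$W(z)\phi(\xi)=e^{i(x\cdot\xi+\frac12x\cdot y)}\phi(\xi+y),\qquad W(f)=\int_{\C^n}f(z)W(z)\,dz .$$
A bounded operator $m$ on $L^2(\R^n)$ defines the Weyl multiplier $T_m$ on $L^2(\C^n)$ through $W(T_mf)=mW(f)$. The role of derivatives is played by $\delta_rm=[m,\mathbf A_r]$ and $\bar\delta_rm=[\mathbf A_r^*,m]$, where $\mathbf A_r=\partial/\partial\xi_r+\xi_r$. Let $H=-\Delta+|\xi|^2$ be the Hermite operator and $\chi_\nu$ its spectral projection for $[2^{\nu-1},2^\nu)$. Mauceri's condition of order $l$ is
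\begin{equation}\label{mauceri}
\sup_\nu\,2^{\nu(|\alpha|+|\beta|-n)}\|(\delta^\alpha\bar\delta^\beta m)\chi_\nu\|_{HS}^2<\infty,\qquad|\alpha|+|\beta|\le l,
\end{equation}
and $m$ is of class $C^l$ if these derivatives are bounded operators. With $l=n+1$, Mauceri \cite{M} obtained $L^p$ bounds for $1<p\le2$. The main results of \cite{BT} are as follows.

\begin{thm}[\textbf{Bagchi--Thangavelu}]\label{old}
Let $m$ be of class $C^l$ and satisfy \eqref{mauceri}. If $l=n+2$, then $T_m$ is bounded on $L^p(\C^n)$ for $1<p<\infty$, and on $L^p(w)$ for $2<p<\infty$, $w\in A_{p/2}$. If $l=2n+2$, it is bounded on $L^p(w)$ for $1<p<\infty$, $w\in A_p$.
\end{thm}

It is remarked in \cite{BT} that the methods of \cite{BT2} lower these orders to $n+1$ and $2n+1$.

To describe the whole range we allow real orders. Fix an even $\varphi_0\in C_c^\infty(-4,4)$ equal to $1$ on $[-1,1]$. Put $\varphi(t)=\varphi_0(t)-\varphi_0(4t)$ and $\varphi_j(t)=\varphi(4^{-j}t)$ for $j\ge1$. Define $k_j$ by $W(k_j)=m\varphi_j(H)$, and for $s\ge0$ set
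$$\|u\|_{j,s}=2^{-jn}\|(1+2^j|z|)^su\|_{L^2(\C^n)},\qquad\|m\|_{M_s}=\|m\|+\sup_{j\ge0}\|k_j\|_{j,s}.$$
For an integer $s$, a bounded operator belongs to $M_s$ exactly when it satisfies \eqref{mauceri} with $l=s$ (Lemma \ref{equiv}). Our positive results do not need the hypothesis $m\in C^l$. The Weyl multipliers in our counterexamples have compactly supported kernels, and so are of class $C^l$ for every $l$ (Lemma \ref{local}).

Write $\av f_Q$ for the mean of $f$ over a cube $Q$. For $1\le p_0<p<q_0\le\infty$, let $\cA_p(p_0,q_0)$ be the class of weights with
$$\sup_Q\av{w^{\alpha/p}}_Q^{1/\alpha}\av{w^{-\beta/p}}_Q^{1/\beta}<\infty,\qquad\frac1\alpha=\frac1p-\frac1{q_0},\quad\frac1\beta=\frac1{p_0}-\frac1p .$$
This is the familiar class $A_{p/p_0}\cap RH_{(q_0/p)'}$. For $q_0=\infty$ it is $A_{p/p_0}$.

\begin{thm}\label{range}
Let $s\ge0$ and $1\le p_0<p<q_0\le\infty$. The operator $T_m$ is bounded on $L^p(\C^n,w)$ for all $m\in M_s$ and all $w\in\cA_p(p_0,q_0)$ if and only if
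$$s>n\qquad\text{and}\qquad\frac1{p_0}-\frac1{q_0}\le\frac s{2n}.$$
\end{thm}

Thus the $A_{p/2}$ inequality of Theorem \ref{old} holds precisely for $s>n$, and the $A_p$ inequality precisely for $s\ge2n$. In between, all of $A_{ps/2n}$ is allowed when $p>2n/s$. The next theorem gives the sharp dependence on $[w]_{A_p}=\sup_Q\av w_Q\av{w^{1-p'}}_Q^{p-1}$.

\begin{thm}\label{sharp}
Let $1<p<\infty$ and $s\ge2n$. For $A\ge1$,
$$\sup\big\{\|T_m\|_{L^p(w)\to L^p(w)}:\ \|m\|_{M_s}\le1,\ [w]_{A_p}\le A\big\}\approx A^{\gamma},$$
with constants depending only on $n,p,s$, where
$$\gamma=\begin{cases}\max\{1,\frac1{p-1}\},&s>2n,\\[3pt] \max\{1,\frac1{p-1}\}+\frac12\min\{1,\frac1{p-1}\},&s=2n.\end{cases}$$
\end{thm}

Both theorems use a transference principle, valid for arbitrary weights, between Mauceri's and H\"ormander's classes (Theorem \ref{transfer}). The Euclidean counterpart of Theorem \ref{range} is essentially known; see \cite{KW}, and \cite{BRS,BRS2} for sparse bounds. The Euclidean counterpart of the case $s>2n$ of Theorem \ref{sharp} is Hyt\"onen's $A_2$ theorem \cite{Hy}. The case $s=2n$ appears to be new even for Fourier multipliers (Theorem \ref{euclid}), where it gives the sharp constant in the Kurtz--Wheeden theorem of order $d$. The closest result we know is due to Bai, Guo and Xu \cite{BGX}. They work on weighted Besov spaces, hence with one frequency scale at a time, and obtain the sharp power $2/p$ under a weaker condition of order $d$.

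We turn to the Heisenberg group $\Hn=\C^n\times\R$, with the law $(z,t)(u,t')=(z+u,t+t'+\frac12\Im (z\cdot\bar u))$. For $\lambda\neq0$ let $\pi_\lambda(z,t)=e^{i\lambda t}W(\lambda x+iy)$ and $\hat f(\lambda)=\int f(z,t)\pi_\lambda(z,t)\,dz\,dt$. A bounded family $m(\lambda)$ of operators defines $T_m$ by $\widehat{T_mf}(\lambda)=m(\lambda)\hat f(\lambda)$. Put $U_\lambda\phi(\xi)=|\lambda|^{n/4}\phi(|\lambda|^{1/2}\xi)$. We consider families which are weakly $C^1$ on $\R\setminus\{0\}$ and satisfy
\begin{equation}\label{hyp}
\sup_{\lambda\ne0}\Big(\|U_\lambda^{-1}m(\lambda)U_\lambda\|_{M_a}+\|U_\lambda^{-1}\lambda m'(\lambda)U_\lambda\|_{M_b}\Big)<\infty .
\end{equation}
Theorems 1.9 and 1.10 of \cite{BT} assume this with $(a,b)=(2n+3,2n+2)$. The first bounds $T_mf$ by $\mathcal L^{1/2}f$, where $\mathcal L$ is the sublaplacian, and the second concerns the compression of $T_m$ to polyradial functions. The boundedness of $T_m$ itself is left open there.

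\begin{thm}\label{heis}
Let $0\le b\le a$. Condition \eqref{hyp} implies that $T_m$ is bounded on $L^p(\Hn)$ for all $1<p<\infty$ if and only if
$$a\ge n+\tfrac12\qquad\text{and}\qquad a+b\ge2n .$$
In particular $(a,b)=(n+1,n-1)$ suffices.
\end{thm}

When $U_\lambda^{-1}m(\lambda)U_\lambda$ is a function of $H$, theorems of this Marcinkiewicz type are due to M\"uller, Ricci and Stein \cite{MRS1,MRS2}. We use their Littlewood--Paley theory and their method of weighted $L^2$ estimates. The theorems of Lin \cite{L} and Bagchi \cite{B} allow general operators $m(\lambda)$, but are of H\"ormander type and involve a number of derivatives in $\lambda$ which grows with $n$.

We do not determine the sharp dependence on the weight in Theorem \ref{range} when $n<s<2n$. Section 2 compares twisted and ordinary convolution kernels. Theorems \ref{range} and \ref{sharp} are proved in Section 3, and Theorem \ref{heis} in Section 4.

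\section{Preliminaries}

We put $d=2n$ and identify $\C^n$ with $\R^d$. Every bounded $m$ is $W(k)$ for a tempered distribution $k$, and $T_m$ is the twisted convolution
$$k\times f(z)=\int k(z-u)f(u)e^{\frac i2\Im(z\cdot\bar u)}\,du .$$
Moreover $\|W(f)\|_{HS}=(2\pi)^{n/2}\|f\|_2$ and $\|W(f)\|\le\|f\|_1$, and $W(f)H=W(\mathcal L_1f)$. Here the special Hermite operator $\mathcal L_1$ is a second order differential operator with polynomial coefficients; see \cite{T}. We write $\|k\times\|_{p,w}$ and $\|k*\|_{p,w}$ for the norms on $L^p(w)$ of twisted and ordinary convolution with $k$, computed on $C_c^\infty$.

For $j\in\Z$ let $\Delta_j=\varphi(-4^{-j}\Delta)$ on $\R^d$. H\"ormander's condition on the multiplier $\hat K$ of a kernel $K$ is the finiteness of
$$\|K\|_{E_s}=\|\hat K\|_\infty+\sup_{j\in\Z}\|\Delta_jK\|_{j,s}.$$
We fix $\eta\in C_c^\infty(\{|z|<1\})$ with $0\le\eta\le1$ and $\eta=1$ for $|z|\le1/2$. We write $\theta_j(z)=2^{jd}(1+4^j|z|^2)^{-N}$, where $N$ may be taken as large as we wish. We put $\tilde\varphi_j=\varphi_{j-1}+\varphi_j+\varphi_{j+1}$, with $\varphi_j=0$ for $j<0$. The inequalities
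\begin{equation}\label{elem}
\|u\|_{i,s}\le2^{(s+n)|i-j|}\|u\|_{j,s},\qquad\|u*v\|_{j,s}\le\|u\|_{j,s}\|(1+2^j|z|)^sv\|_1
\end{equation}
will be used often. For $\lambda>0$, direct computation gives
\begin{equation}\label{conj}
U_\lambda W(z)U_\lambda^{-1}=W(\sqrt\lambda\,x+iy/\sqrt\lambda),\qquad\pi_\lambda(z,0)=U_\lambda W(\sqrt\lambda\,z)U_\lambda^{-1}.
\end{equation}
Finally, let $W_\lambda(g)=\int g(z)\pi_\lambda(z,0)\,dz$ and $G^\lambda(z)=\int G(z,t)e^{i\lambda t}dt$, so that the group Fourier transform of $G$ is $W_\lambda(G^\lambda)$.

\begin{lem}\label{hul}
If $F\in C_c^\infty(\R)$, then $F(4^{-j}H)=W(2^{jd}\Psi_j(2^j\cdot))$, where $\{\Psi_j\}_{j\ge0}$ is bounded in the Schwartz space.
\end{lem}

\begin{proof}
By Hulanicki's theorem \cite{Hu}, the kernel $G$ of $F(\mathcal L)$ is a Schwartz function on $\Hn$. Since $W_\lambda(G^\lambda)=U_\lambda F(\lambda H)U_\lambda^{-1}$, by \eqref{conj} we may take $\Psi_j=G^{\lambda}$ with $\lambda=4^{-j}$.
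\end{proof}

We write $\varphi_j(H)=W(\psi_j)$ and $\tilde\varphi_j(H)=W(\tilde\psi_j)$. Then $k_j=k\times\psi_j=k_j\times\tilde\psi_j$, and $k=\sum_jk_j$ as distributions.

\begin{lem}\label{equiv}
For an integer $l\ge0$, a bounded operator $m$ satisfies \eqref{mauceri} if and only if $m\in M_l$.
\end{lem}

\begin{proof}
Let $D^\alpha$ denote a product of $|\alpha|$ of the derivations $\delta_r,\bar\delta_r$. Up to constant factors, these derivations multiply the kernel by $z_r$ and $\bar z_r$. So $m\in M_l$ means that
\begin{equation}\label{ml}
\|D^\alpha(m\varphi_j(H))\|_{HS}\lesssim2^{j(n-|\alpha|)},\qquad|\alpha|\le l .
\end{equation}
By Lemma \ref{hul}, $\|D^\beta\varphi_j(H)\|\lesssim2^{-j|\beta|}$. As $\mathbf A_r$ and $\mathbf A_r^*$ shift the eigenvalues of $H$ by $2$, both $\chi_\nu D^\beta\varphi_j(H)$ and $(D^\beta\varphi_j(H))\chi_\nu$ vanish for $|\beta|\le l$ unless $|\nu-2j|\le C$. Hence Leibniz' rule writes $D^\alpha(m\varphi_j(H))$ as a sum of boundedly many terms $(D^{\alpha-\beta}m)\chi_\nu D^\beta\varphi_j(H)$ with $|\nu-2j|\le C$, and \eqref{mauceri} implies \eqref{ml}. For the converse, use $(D^\alpha m)\chi_\nu=\sum_{j:|\nu-2j|\le C}D^\alpha(m\varphi_j(H))\chi_\nu$.
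\end{proof}

In the next two lemmas $\eta$ may be replaced by any member of a bounded subset of $C_c^\infty$, with uniform constants. The first is a weighted form of an observation of Cowling \cite{C}.

\begin{lem}\label{local}
For every tempered distribution $K$, every weight $w$ and $1<p<\infty$,
$$\|(\eta K)\times\|_{p,w}\le C\|K*\|_{p,w},\qquad\|(\eta K)*\|_{p,w}\le C\|K\times\|_{p,w},$$
with $C$ independent of $K$ and $w$.
\end{lem}

\begin{proof}
In each case the kernel of an operator $T$ is multiplied by $\eta(z-u)e^{\pm\frac i2\Im(z\cdot\bar u)}$. Insert a partition of unity $\sum_{\nu\in\Z^d}\phi(u-\nu)=1$ with $\phi\in C_c^\infty$, and use
$$\Im(z\cdot\bar u)=\Im\big((z-\nu)\cdot\overline{(u-\nu)}\big)+\Im(z\cdot\bar\nu)+\Im(\nu\cdot\bar u).$$
By Fourier inversion, the test function $\eta(z-u)\phi(u)e^{\pm\frac i2\Im(z\cdot\bar u)}$ is an integral, against a Schwartz density, of the products $\tilde\phi(z)e^{i\alpha\cdot z}\tilde\phi(u)e^{i\beta\cdot u}$. Here $\alpha,\beta\in\R^d$ and $\tilde\phi\in C_c^\infty$ is fixed. So the new operator is the same integral of operators $f\mapsto\sum_\nu a_\nu T(b_\nu f)$, with smooth $a_\nu,b_\nu$ bounded in modulus by $|\tilde\phi(\cdot-\nu)|$. By bounded overlap, each of these has norm at most $C\|T\|$ on $L^p(w)$.
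\end{proof}

\begin{lem}\label{compare}
For $s\ge0$ we have $\|\eta k\|_{E_s}\lesssim\|W(k)\|_{M_s}$ and $\|W(\eta K)\|_{M_s}\lesssim\|K\|_{E_s}$.
\end{lem}

\begin{proof}
Normalise the right sides to be $1$. The operator norms are controlled by Lemma \ref{local} with $p=2$, $w=1$. For $j\ge0$ put $\Pi^0_j=\varphi_j(-\Delta)$ and $\Pi^1_jf=\varphi_j(\mathcal L_1)f=f\times\psi_j$. We claim that the kernels of $\Pi_i^0\eta\Pi_j^1$ and $\Pi_i^1\eta\Pi_j^0$ are bounded by
\begin{equation}\label{ao}
C_N\,4^{-N|i-j|}\theta_{\min(i,j)}(z-u).
\end{equation}
The kernel of $\Pi_j^1$ is $\psi_j(v-u)e^{\frac i2\Im(v\cdot\overline{(v-u)})}$. For $v$ in the support of $\eta$, its $v$-derivatives of order $r$ are $O(2^{jr}\theta_j(v-u))$ by Lemma \ref{hul}. The same holds with the two variables exchanged, for $\Pi_j^0$, and with $t^{-N}\varphi(t)$ in place of $\varphi(t)$. If $i\neq j$, the factor with the larger index $h$ is $(-4^{-h}\Delta)^N$ or $(4^{-h}\mathcal L_1)^N$ composed with an operator of this last kind. Integrating by parts in the middle variable $v$ and using $\theta_i*\theta_j\lesssim\theta_{\min(i,j)}$ gives \eqref{ao}. For $i=j$ no integration by parts is needed.

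Since $k=\sum_j\sum_{|j'-j|\le1}\Pi^1_{j'}k_j$, \eqref{ao} and \eqref{elem} give $\|\Delta_i(\eta k)\|_{i,s}\lesssim1$ for $i\ge1$. For $i\le0$ this holds because every derivative of $\widehat{\eta k}$ is bounded, by Bernstein's inequality.

Conversely, write $\eta K=\eta\Pi_0^0K+\eta\sum_{j\ge1}\Delta_jK$. The sum is handled by \eqref{ao} in the same way. The function $\eta\Pi^0_0K$ lies in a bounded subset of $C_c^\infty$, so integration by parts gives $|\Pi_i^1(\eta\Pi_0^0K)|\lesssim4^{-Ni}\theta_0$.
\end{proof}

\begin{lem}\label{blocks}
Let $s>n$ and $K=\sum_{j\ge0}K_j$, where $\sum_j\|K_j\|_1\lesssim1$ and $\|\partial^\alpha K_j\|_{j,s}\le C_\alpha2^{j|\alpha|}$ for all $\alpha$. Then $\|K\|_{E_s}\lesssim1$.
\end{lem}

\begin{proof}
Clearly $\hat K$ is bounded. For $j\le i$, integration by parts and \eqref{elem} give $\|\Delta_iK_j\|_{i,s}\lesssim2^{j-i}$. For $j>i$ we split $K_j$ at $|z|=2^{-i}$, and \eqref{elem} gives
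$$\|\Delta_iK_j\|_{i,s}\lesssim\|K_j\|_1+\|K_j\one_{|z|>2^{-i}}\|_{i,s}\lesssim\|K_j\|_1+2^{-(j-i)(s-n)}.$$
It remains to sum over $j$.
\end{proof}

\section{Weighted norm estimates for Weyl multipliers}

We first reduce Theorems \ref{range} and \ref{sharp} to statements about ordinary convolution. Put
$$\cW_s(p,w)=\sup_{\|W(k)\|_{M_s}\le1}\|k\times\|_{p,w},\qquad\cE_s(p,w)=\sup_{\|K\|_{E_s}\le1}\|K*\|_{p,w}.$$

\begin{thm}\label{transfer}
Let $w$ be any weight and $1<p<\infty$. With $C$ independent of $w$,
$$\cW_s(p,w)\le C\,\cE_s(p,w)\quad(s>n),\qquad\cE_s(p,w)\le C\sup_{R>0}\cW_s(p,w(R\,\cdot))\quad(s\ge0).$$
\end{thm}

\begin{proof}
Let $\|W(k)\|_{M_s}\le1$. Lemmas \ref{local} and \ref{compare} give $\|(\eta^2k)\times\|_{p,w}\lesssim\cE_s(p,w)$. Since $k_j=k_j\times\tilde\psi_j$,
$$|(1-\eta^2)k|\lesssim\sum_{j\ge0}K_j,\qquad K_j=(1-\eta^2)(|k_j|*\theta_j).$$
By \eqref{elem}, $\|\partial^\alpha K_j\|_{j,s}\lesssim2^{j|\alpha|}$. As $K_j=0$ for $|z|\le1/2$, the Cauchy--Schwarz inequality gives $\|K_j\|_1\lesssim2^{-j(s-n)}$. By Lemma \ref{blocks} the positive majorant $\sum K_j$ has bounded norm in $E_s$, and the first inequality follows.

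Now let $\|K\|_{E_s}\le1$ and $K_R=R^dK(R\,\cdot)$, where $R$ is a power of $2$. By Lemmas \ref{local} and \ref{compare},
$$\|(\eta(\cdot/R)^2K)*\|_{p,w}=\|(\eta^2K_R)*\|_{p,w(R\cdot)}\lesssim\|(\eta K_R)\times\|_{p,w(R\cdot)}\lesssim\cW_s(p,w(R\,\cdot)).$$
Let $R\to\infty$ and use Fatou's lemma.
\end{proof}

Let $\cM$ be the Hardy--Littlewood maximal operator, $\cM_rf=(\cM|f|^r)^{1/r}$, and $\sigma=w^{1-p'}$. Recall that $[\sigma]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$. We use three known facts.

\smallskip
\noindent(W1) \cite{HP} If $v\in A_q$ and $\epsilon=c/[v]_{A_q}$, then $\av{v^{1+\epsilon}}_Q\lesssim\av v_Q^{1+\epsilon}$. By H\"older's and Jensen's inequalities it follows that, for $E\subset Q$,
$$\frac{v(E)}{v(Q)}\lesssim\Big(\frac{|E|}{|Q|}\Big)^{\epsilon/2},\qquad\int_Qv\log\frac v{\av v_Q}\lesssim[v]_{A_q}v(Q).$$
Applied to $\sigma$, it gives $[w]_{A_{p/r}}\lesssim[w]_{A_p}$ for $1\le r\le1+c[w]_{A_p}^{-1/(p-1)}$.

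\smallskip
\noindent(W2) \cite{HRT} Suppose that $|K(z)|\le B|z|^{-d}$ and $|K(z-h)-K(z)|\le\omega(|h|/|z|)|z|^{-d}$ for $|h|\le|z|/2$, where $\omega$ is a modulus of continuity. Then
$$\|K*\|_{p,w}\lesssim\Big(\|\hat K\|_\infty+B+\int_0^1\omega(t)\frac{dt}t\Big)[w]_{A_p}^{\max\{1,1/(p-1)\}}.$$

\noindent(W3) For $w\in A_p$, the operator $\cM$ has norm $O([w]_{A_p}^{1/(p-1)})$ on $L^p(w)$ \cite{Bu1}, and it is bounded on $L^p(w;\ell^q)$ for $1<q<\infty$ \cite{AJ}.

\smallskip
Next we decompose a kernel with $\|K\|_{E_s}\le1$ by a Calder\'on formula, as in \cite{BRS2}. Choose a real radial $\rho\in C_c^\infty(\{|z|<1\})$ with $\int\rho=0$ and $\hat\rho(\zeta)\ne0$ for $1/2\le|\zeta|\le2$. Put $\rho_j=2^{jd}\rho(2^j\cdot)$, $f_j=\rho_j*f$ and $g_j=\rho_j*g$. By (W2) and Khintchine's inequality,
\begin{equation}\label{LP}
\|(f_j)\|_{L^p(w;\ell^2)}\lesssim[w]_{A_p}^{C}\|f\|_{L^p(w)}.
\end{equation}
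Dividing by $\hat\rho_j^{\,2}$ on the support of $\widehat{\Delta_jK}$, we write $\Delta_jK=\kappa_j*\rho_j*\rho_j$ with $\|\partial^\alpha\kappa_j\|_{j,s}\lesssim2^{j|\alpha|}$. Then
\begin{equation}\label{form}
\int(K*f)g=\sum_{j\in\Z}\int(\kappa_j*f_j)g_j .
\end{equation}
For $\nu\in\Z^d$ let $|\nu|$ be the maximum norm and $\av\nu=1+|\nu|$. Sobolev's inequality on cubes provides sequences $c_j\ge0$ with $\|c_j\|_{\ell^2(\Z^d)}\lesssim1$ and
\begin{equation}\label{point}
|\kappa_j(z)|\le2^{jd}c_j(\nu)\av\nu^{-s}\qquad\text{for }2^jz\in\nu+[-1,1]^d .
\end{equation}
For $l\ge0$ let $\kappa_{j,l}$ be the restriction of $|\kappa_j|$ to $2^l\le1+2^j|z|<2^{l+1}$. Then
\begin{equation}\label{Lu}
\|\kappa_{j,l}\|_q\lesssim2^{-ls}2^{jd/q'},\qquad2\le q\le\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{range}]
\emph{Sufficiency.} By Theorem \ref{transfer} it is enough to bound \eqref{form}. The class $\cA_p(p_0,q_0)$ grows with the interval $(p_0,q_0)$, so we may assume $1/p_0-1/q_0=\min\{1,s/d\}>1/2$. Then $p_0<2<q_0$. By H\"older's inequality, $w\in A_{p/p_0}$ and $\sigma\in A_{p'/q_0'}$. By (W1) we can choose $r\in(p_0,\min\{2,p\})$ and $t\in(q_0',\min\{2,p'\})$ with
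$$w\in A_{p/r},\qquad\sigma\in A_{p'/t},\qquad\tfrac12\le\tau:=\tfrac1r+\tfrac1t-1<\tfrac sd .$$
If $Q$ has side $2^{l+1-j}$, Young's inequality and \eqref{Lu} with $1/q'=\tau$ give
$$\int_Q(\kappa_{j,l}*|f_j|)|g_j|\lesssim2^{-ls+jd\tau}\|f_j\|_{L^r(3Q)}\|g_j\|_{L^t(Q)}\lesssim2^{-l(s-d\tau)}\int_Q\cM_rf_j\,\cM_tg_j .$$
Sum over a tiling by such cubes, and then over $l$ and $j$. Thus \eqref{form} is at most a constant times $\|(\cM_rf_j)\|_{L^p(w;\ell^2)}\|(\cM_tg_j)\|_{L^{p'}(\sigma;\ell^2)}$. Now apply (W3) and \eqref{LP}.

\emph{Failure when $n<s<d/p_0-d/q_0$.} We use a translated fractional integral, as in \cite{KW}. Fix $e$ with $|e|=1/4$ and let $K=\sum_{j\ge3}2^{j(d-s)}\eta(2^j(z-e))$. Then $K=\eta K$, so $W(K)\in M_s$ by Lemmas \ref{blocks} and \ref{compare}. Choose $c$ with $s+d/q_0<c<d/p_0$, and $a,b\ge0$ with
$$d-(c-s)p<a<d(1-p/q_0),\qquad cp-d<b<d(p/p_0-1).$$
The exponents $-a$, $b$ and $b-a$ lie between $-d(1-p/q_0)$ and $d(p/p_0-1)$. Hence $w=|z|^b|z-e|^{-a}$ belongs to $\cA_p(p_0,q_0)$. The function $f=|z|^{-c}\one_{|z|<1}$ is in $L^p(w)$. But $K*f\gtrsim|z-e|^{s-c}$ near $e$, so $K*f\notin L^p(w)$. By Lemma \ref{local}, $\|K\times\|_{p,w}=\infty$.

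\emph{Failure when $s\le n$.} We may take $s=n$. The function $\beta(\zeta)=J^{-1}\sum_{i=1}^J\eta(2^i\zeta)$ satisfies $0\le\beta\le1$ and $\beta(0)=1$. Its norm in $L^2_n(\R^d)$ is $O(J^{-1/2})$, because the derivatives of the summands have essentially disjoint supports and $n=d/2$. So if $\Sigma\subset\Z^d\setminus\{0\}$ is finite and $J$ is large, every multiplier $\hat K=\sum_{\nu\in\Sigma}\pm\beta(\cdot-\nu)$ has $\|K\|_{E_n}\le2$. By de Leeuw's theorem \cite{dL}, its multiplier norm on $L^q(\R^d)$ is at least that of its restriction to $\Z^d$ on $L^q(\mathbb T^d)$. For $q\ne2$ these norms are unbounded, since the trigonometric system is not unconditional.

Fix $q\ne2$ slightly larger than $p$. The proof of Theorem \ref{transfer} now yields a bounded sequence $m_i\in M_n$, with smooth kernels supported in the unit ball, such that $\|T_{m_i}\|_{L^q\to L^q}\to\infty$. By the uniform boundedness principle there are $f\in L^q$ and $g\in L^{q'}$ with $\sup_i|\int gT_{m_i}f|=\infty$. Put
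$$h=\big(\cM[(|f|^q+|g|^{q'})^{1/2}]\big)^2\in L^1,\qquad w=h^{1-p/q}.$$
Then $|f|^pw\le h$ and $|g|^{p'}\sigma\le h$, so the $T_{m_i}$ are not uniformly bounded on $L^p(w)$. The square root of a maximal function is an $A_1$ weight \cite{CR}, so $h^{1/4}\in A_2$. Hence $w\in\cA_p(p_0,q_0)$, provided $q-p$ was chosen small in terms of $p,p_0,q_0$. Finally, apply the uniform boundedness principle in the Banach space of those $m\in M_n$ whose kernels are supported in the closed unit ball. This gives a single $m$ with $T_m$ unbounded on $L^p(w)$.
\end{proof}

The main part of Theorem \ref{sharp} is the following Euclidean result. Its proof works in every dimension $d$, with $n$ read as $d/2$.

\begin{thm}\label{euclid}
For $1<p\le2$ and $A\ge2$ we have $\sup_{[w]_{A_p}\le A}\cE_d(p,w)\approx A^{\frac1{p-1}+\frac12}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{sharp}, assuming Theorem \ref{euclid}]
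The characteristic is dilation invariant, so by Theorem \ref{transfer} we may replace $\cW_s$ by $\cE_s$. Since $\cE_s(p,w)=\cE_s(p',\sigma)$, it is enough to treat $p\le2$. The case $s=d$ is Theorem \ref{euclid}. If $s>d$, we sum the bounds $|\Delta_jK|+2^{-j}|\nabla\Delta_jK|\lesssim2^{jd}(1+2^j|z|)^{-s}$ and find that (W2) applies with $\omega(t)=Ct^\delta$ for some $\delta>0$. The lower bound is the standard one \cite{Bu1}. Take $w=|z|^{(d-\delta)(p-1)}$, so that $[w]_{A_p}\approx\delta^{1-p}$. Testing on $|z|^{\delta-d}\one_{\{|z|<1,\,x_1>0\}}$ shows that the first Riesz transform has norm at least $c/\delta$.
\end{proof}

The upper bound in Theorem \ref{euclid} needs two lemmas. The first treats a single frequency and exploits the square summability in \eqref{point}. Its proof combines the counting behind well separated pair decompositions \cite{CK} with a splitting argument of Varopoulos \cite{V}.

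\begin{lem}\label{single}
Let $1<p\le2$, $[w]_{A_p}\le A$ and $r>0$. For $\nu\in\Z^d$ let $B_\nu$ be the cube with centre $r\nu$ and side $10r$. For nonnegative sequences $c,F,G$,
$$\sum_{\mu,\nu}\frac{c(\mu-\nu)}{(r\av{\mu-\nu})^d}\,w(B_\mu)^{1/p}\sigma(B_\nu)^{1/p'}F_\nu G_\mu\lesssim A^{\frac2p-\frac12}\|c\|_2\|F\|_p\|G\|_{p'}.$$
\end{lem}

\begin{proof}
Assume that $r=1$, that $\|c\|_2=\|F\|_p=\|G\|_{p'}=1$, and that the sums are finite. Let $B_{\mu\nu}$ be the cube with centre $\mu$ and side $100\av{\mu-\nu}$, and put
$$\alpha_{\mu\nu}=\frac{w(B_\mu)}{w(B_{\mu\nu})},\qquad\beta_{\mu\nu}=\frac{\sigma(B_\nu)}{\sigma(B_{\mu\nu})},\qquad h_{\mu\nu}=\alpha_{\mu\nu}\beta_{\mu\nu}.$$
By the $A_p$ condition on $B_{\mu\nu}$ and H\"older's inequality, the left side is at most a constant times
$$A^{1/p}\sum c(\mu-\nu)\alpha_{\mu\nu}^{1/p}\beta_{\mu\nu}^{1/p'}F_\nu G_\mu\le A^{1/p}\,S_1^{2/p-1}S_2^{2/p'},$$
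where
$$S_1=\sum c(\mu-\nu)\alpha_{\mu\nu}F_\nu^p,\qquad S_2=\sum c(\mu-\nu)h_{\mu\nu}^{1/2}F_\nu^{p/2}G_\mu^{p'/2}.$$
It suffices to prove that $S_1\lesssim A^{1/2}$ and $S_2\lesssim1$.

Fix $\nu$ and consider those $\mu$ with $2^l\le\av{\mu-\nu}<2^{l+1}$. Their cubes $B_\mu$ have bounded overlap, and their union lies in each of the corresponding $B_{\mu\nu}$. So these $\alpha_{\mu\nu}$ have bounded sum. By (W1) each is $O(2^{-c_0l/A})$ for some $c_0>0$. Hence $\sum_\mu\alpha_{\mu\nu}^2\lesssim\sum_l2^{-c_0l/A}\lesssim A$, and the Cauchy--Schwarz inequality gives $S_1\lesssim A^{1/2}$.

For $S_2$ we claim that every finite $E\subset\Z^d$ satisfies
\begin{equation}\label{count}
\sum_{\mu,\nu\in E}h_{\mu\nu}\le C\,\#E .
\end{equation}
Pairs with $|\mu-\nu|<4$ contribute $O(\#E)$. Let $E^0=E$, and let $E^l$ be a maximal subset of $E^{l-1}$ with mutual distances at least $2^l$. Each point of $E$ is at distance less than $2^{l+1}$ from $E^l$. Suppose $2^{l+2}\le|\mu-\nu|<2^{l+3}$. The points of $E^l$ nearest to $\mu$ and $\nu$ are distinct and less than $2^{l+4}$ apart, so one of them, say $\zeta$, is not in $E^{l+4}$. Assign $(\mu,\nu)$ to $(l,\zeta)$. The cube with centre $\zeta$ and side $2^{l+6}$ contains $B_\mu$ and $B_\nu$, and is contained in $B_{\mu\nu}$. So the pairs assigned to $(l,\zeta)$ contribute $O(1)$ in total. Since $\sum_l\#(E^l\setminus E^{l+4})\le4\#E$, this proves \eqref{count}.

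By \eqref{count}, each nonempty finite $E$ contains a point $\mu$ with $\sum_{\nu\in E}(h_{\mu\nu}+h_{\nu\mu})\le2C$. Removing such points one at a time, we order the index set so that $\sum_{\nu\preceq\mu}(h_{\mu\nu}+h_{\nu\mu})\le2C$ for every $\mu$. The part of $S_2$ with $\nu\preceq\mu$ is then at most
$$\Big(\sum_{\mu,\nu}c(\mu-\nu)^2F_\nu^p\Big)^{1/2}\Big(\sum_\mu G_\mu^{p'}\sum_{\nu\preceq\mu}h_{\mu\nu}\Big)^{1/2}\lesssim1 .$$
For the other part, exchange the roles of $F$ and $G$.
\end{proof}

The second lemma will allow us to sum over frequencies. Let $I_{j,\nu}=2^{-j}(\nu+[0,1)^d)$, and let $P_{j,\nu}$ be its concentric triple. By the three lattice theorem \cite{LN}, the cubes $P_{j,\nu}$ split into $3^d$ dyadic grids. For such a cube $P$, let $P^{(i)}$ be its $i$-th ancestor in its grid. For a weight $v$ put
$$i_v(P)=\inf\{i\ge0:\ v(P^{(i)})>\tfrac34v(P^{(i+1)})\}\in[0,\infty].$$
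Thus
\begin{equation}\label{flat}
v(P)\le(3/4)^iv(P^{(i)})\qquad\text{if }i_v(P)\ge i .
\end{equation}
The following is a form of Buckley's summation condition \cite{Bu2}.

\begin{lem}\label{carleson}
If $v\in A_{q'}$, $1<q<\infty$, and $i\ge0$, then
$$\sum_{P:\,i_v(P)\le i}v(P)^{1-q}\Big(\int_P|f|\Big)^q\lesssim(i+1)[v]_{A_{q'}}\int|f|^qv^{1-q}.$$
\end{lem}

\begin{proof}
We work in one grid. Call $Q$ uneven if one of its children carries more than $\frac34v(Q)$. Put $\Phi(Q)=v(Q)\log\av v_Q$, and let $t_{Q'}=v(Q')/v(Q)$ for the children $Q'$ of $Q$. Then
$$\sum_{Q'}\Phi(Q')-\Phi(Q)=v(Q)\sum_{Q'}t_{Q'}\log(2^dt_{Q'}).$$
By strict convexity this is nonnegative, and it is at least $c\,v(Q)$ if $Q$ is uneven. Telescoping, Jensen's inequality and (W1) give, for each cube $R$ of the grid,
$$\sum_{Q\subset R\text{ uneven}}v(Q)\lesssim\int_Rv\log\frac v{\av v_R}\lesssim[v]_{A_{q'}}v(R).$$
A cube $P\subset R$ with $i_v(P)\le i$ lies at most $i+1$ generations below $R$ or below an uneven $Q\subset R$. So the sum of $v(P)$ over such $P$ is $O((i+1)[v]_{A_{q'}}v(R))$. Now apply the dyadic Carleson embedding theorem to $|f|/v$ in $L^q(v)$.
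\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{euclid}]
Let $\|K\|_{E_d}\le1$, $[w]_{A_p}\le A$ and $\|f\|_{L^p(w)}=\|g\|_{L^{p'}(\sigma)}=1$. Put $l_0=\lceil C_1\log A\rceil$, where $C_1$ will be chosen in Step 4. We estimate \eqref{form} in three parts, treated in Steps 1, 3 and 4.

\emph{Step 1: the near part.} Let $u_j=(\eta(2^{j-l_0}\cdot)\kappa_j)*\rho_j*\rho_j$. Since $\|\kappa_j\|_1\lesssim1$, we have $\sum_j|\hat u_j|\lesssim1$. Also $u_j$ is supported in $2^j|z|\le2^{l_0}+2$, and $|u_j|+2^{-j}|\nabla u_j|\lesssim2^{jd}(1+2^j|z|)^{-d}$. Hence $\sum_ju_j$ satisfies (W2) with $B=Cl_0$ and $\omega(t)=Cl_0\min\{1,2^{l_0}t\}$. Its contribution is $O(l_0^2A^{1/(p-1)})$, which is acceptable. It remains to bound
\begin{equation}\label{far}
\sum_j\iint_{2^j|z-u|\ge2^{l_0-1}}|\kappa_j(z-u)||f_j(u)||g_j(z)|\,du\,dz .
\end{equation}
For $z\in I_{j,\mu}$ and $u\in I_{j,\nu}$ we call $\max\{i_w(P_{j,\mu}),i_\sigma(P_{j,\nu})\}$ the depth of $(j,z,u)$.

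\emph{Step 2: a gain in the depth.} Fix $j$, write $w_\mu=w(P_{j,\mu})$ and $\sigma_\nu=\sigma(P_{j,\nu})$, and put
$$\Lambda_j(F,G)=2^{jd}\sum_{\av{\mu-\nu}\ge2^{l_0}/(2d)}\frac{c_j(\mu-\nu)}{\av{\mu-\nu}^d}\,w_\mu^{1/p}\sigma_\nu^{1/p'}F_\nu G_\mu .$$
Let $0\le i\le l_0$. Suppose that $F$ is supported where $i_\sigma(P_{j,\nu})\ge i$, or that $G$ is supported where $i_w(P_{j,\mu})\ge i$. We claim that, for some $\epsilon=\epsilon(p)>0$,
\begin{equation}\label{gain}
\Lambda_j(F,G)\lesssim2^{-\epsilon i}A^{\frac2p-\frac12}\|F\|_p\|G\|_{p'}.
\end{equation}
Divide $\Z^d$ into the blocks $X_\gamma=2^i\gamma+\{0,\dots,2^i-1\}^d$, and let $B_\gamma$ be as in Lemma \ref{single} with $r=2^{i-j}$. Then $P_{j,\nu}^{(i)}\subset B_\gamma$ for $\nu\in X_\gamma$. Because $i\le l_0$, the terms of $\Lambda_j$ with $\mu\in X_\gamma$ and $\nu\in X_\delta$ have $\av{\mu-\nu}\gtrsim2^i\av{\gamma-\delta}$. Let $\tilde c(\gamma)$ be the $\ell^2$ norm of $c_j$ on $\{|\nu-2^i\gamma|<2^i\}$, so that $\|\tilde c\|_2\lesssim1$. Since $(\frac1p+\frac1{2p'})+(\frac1{p'}+\frac1{2p})=\frac32$, Young's and H\"older's inequalities give
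\begin{multline*}
\sum_{\mu\in X_\gamma,\,\nu\in X_\delta}c_j(\mu-\nu)w_\mu^{1/p}\sigma_\nu^{1/p'}F_\nu G_\mu\\
\le\tilde c(\gamma-\delta)\Big(\sum_\mu w_\mu^2\Big)^{\frac1{2p}}\Big(\sum_\nu\sigma_\nu^2\Big)^{\frac1{2p'}}\|F\|_{\ell^p(X_\delta)}\|G\|_{\ell^{p'}(X_\gamma)} .
\end{multline*}
On the right, $\mu$ runs over $X_\gamma\cap\operatorname{supp}G$ and $\nu$ over $X_\delta\cap\operatorname{supp}F$. These two sums are $O(w(B_\gamma)^2)$ and $O(\sigma(B_\delta)^2)$, and by \eqref{flat} one of the bounds improves by a factor $(3/4)^i$. Summing over $\gamma,\delta$ with Lemma \ref{single} proves \eqref{gain}.

\emph{Step 3: depths below $l_0$.} Take
$$F_{j,\nu}=\sigma(P_{j,\nu})^{-1/p'}\int_{P_{j,\nu}}|f|,\qquad G_{j,\mu}=w(P_{j,\mu})^{-1/p}\int_{P_{j,\mu}}|g| .$$
The support of $\rho$ gives $\int_{I_{j,\nu}}|f_j|\lesssim\int_{P_{j,\nu}}|f|$, and likewise for $g$. By \eqref{point}, the part of \eqref{far} of depth $i$ is therefore at most a constant times
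$$\sum_j\Lambda_j(F_j\one_{i_\sigma=i},G_j\one_{i_w\le i})+\sum_j\Lambda_j(F_j\one_{i_\sigma\le i},G_j\one_{i_w=i}).$$
Apply \eqref{gain}, H\"older's inequality in $j$, and Lemma \ref{carleson} with $(v,q)=(\sigma,p)$ and $(v,q)=(w,p')$. For $i<l_0$ we obtain the bound
$$C2^{-\epsilon i}(i+1)A^{\frac2p-\frac12}A^{\frac1{p(p-1)}}A^{\frac1{p'}}=C2^{-\epsilon i}(i+1)A^{\frac1{p-1}+\frac12},$$
which is summable in $i$.

\emph{Step 4: depths at least $l_0$.} This part of \eqref{far} equals $\sum_j\int|g_j|\,R_j|f_j|$, where $R_j$ is a positive operator with kernel at most $|\kappa_j(z-u)|$. For any $h$ we have $\int_{I_{j,\nu}}|h|\le\sigma_\nu^{1/p'}\|h\one_{I_{j,\nu}}\|_{L^p(w)}$, and similarly with $(w,p)$ and $(\sigma,p')$ exchanged. So \eqref{gain} with $i=l_0$ shows that $\mathbf R:(h_j)\mapsto(R_jh_j)$ has norm $O(2^{-\epsilon l_0}A^2)$ on $L^p(w;\ell^p)$.

On the other hand, for $1<r\le2$, \eqref{Lu} gives
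$$|R_jh|\lesssim\sum_{l\ge0}2^{-ld/r'}\cM_rh\lesssim r'\cM_rh .$$
With $r=1+cA^{-1/(p-1)}$, (W1) and (W3) show that $\mathbf R$ has norm $O(A^C)$ on $L^p(w;\ell^\infty)$. As $p\le2$, interpolation bounds its norm on $L^p(w;\ell^2)$ by $O(2^{-\epsilon l_0p/2}A^C)$. By \eqref{LP}, this part of \eqref{far} is $O(2^{-\epsilon l_0p/2}A^{C'})$, with $C'$ independent of $C_1$. It is $O(1)$ when $C_1$ is large.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{euclid}]
Let $L$ be a large integer and $J=\lceil L^{1/(p-1)}\rceil\ge L$. Fix a unit vector $e$. For $1\le k\le J$ let $z_k=2^{-k}e$, and let $D_k$ be the ball with centre $z_k$ and radius $2^{-k-3}$. Put
$$K(z)=L^{-1/2}\sum_{k=1}^J\sum_{l=L}^{2L}2^{kd}\eta(2^{k+l}(z-z_k)).$$
Let $K_j$ collect the terms with $k+l=j$. There are at most $L+1$ of them, their supports are disjoint, and each has $\|\partial^\alpha\cdot\|_{j,d}\lesssim L^{-1/2}2^{j|\alpha|}$. Also $\sum_j\|K_j\|_1\lesssim J2^{-Ld}\lesssim1$. By Lemma \ref{blocks}, $\|K\|_{E_d}\lesssim1$.

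Define
$$\sigma_0=|z|^{\frac1J-d},\qquad v=1+\frac1L\sum_{k=1}^J(2^k|z-z_k|)^{\frac1L-d}\one_{D_k},\qquad w=\sigma_0^{1-p}v .$$
We check that $[w]_{A_p}\lesssim L$. Suppose first that the diameter of $Q$ is less than its distance from $0$. Then $\sigma_0$ is comparable to a constant on $Q$, and $Q$ meets boundedly many $D_k$. The function $u=L^{-1}|z|^{1/L-d}\one_{|z|<1/8}$ satisfies $\cM u\lesssim1+Lu$. Hence $\av v_Q\lesssim L\inf_Qv$, which suffices. Any other cube lies in a ball $B$ of comparable size centred at $0$. The mean of $v$ over each dyadic annulus is bounded, and $\sigma\le\sigma_0$. Therefore $\av w_B\av\sigma_B^{p-1}\lesssim J^{p-1}\lesssim L$.

Let $f=\sigma_0\one_{|z|<1}$. Then $\|f\|_{L^p(w)}^p=\int_{|z|<1}\sigma_0v\lesssim J$. Put $r_k=2^{-k-2L-2}$. If $|z-z_k|<r_k$ and $|u|<r_k$, then $K(z-u)\ge L^{1/2}2^{kd}$. Since $r_k^{1/J}\gtrsim1$, we get
$$K*f(z)\gtrsim L^{1/2}2^{kd}J\qquad\text{for }|z-z_k|<r_k .$$
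On this ball $\sigma_0^{1-p}\gtrsim2^{-kd(p-1)}$, and the integral of $v$ over it is at least $c2^{-kd}(2^kr_k)^{1/L}\gtrsim2^{-kd}$. Summing over $k$ gives $\|K*f\|_{L^p(w)}^p\gtrsim J(L^{1/2}J)^p$. Thus $\|K*\|_{p,w}\gtrsim L^{\frac12+\frac1{p-1}}$. For large $A$, take $L$ to be a small multiple of $A$. For bounded $A$ the identity operator gives the result.
\end{proof}

\section{Fourier multipliers on the Heisenberg group}

This section contains the proof of Theorem \ref{heis}, beginning with sufficiency. Assume that the supremum in \eqref{hyp} is at most $1$, that $a\ge n+\frac12$, and that $a+b\ge2n$. Replacing $b$ by $\min\{b,a-1\}$ preserves these conditions, so we assume $b\le a-1$. Since $\pi_{-\lambda}(z,t)=\pi_\lambda(-\bar z,-t)$, we may also assume $m(\lambda)=0$ for $\lambda<0$.

Put $\tilde m(\lambda)=U_\lambda^{-1}m(\lambda)U_\lambda$, and let $k_j$ be the kernel of $\tilde m(\lambda)\varphi_j(H)$, with its dependence on $\lambda$ suppressed. For $i\in\Z$ and $j\ge0$, define $K_{i,j}$ on $\Hn$ by
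$$\hat K_{i,j}(\lambda)=m(\lambda)\phi_{i,j}(\lambda),\qquad\phi_{i,j}(\lambda)=\one_{\lambda>0}\,\varphi(4^{-i}\lambda)U_\lambda\varphi_j(H)U_\lambda^{-1}.$$
The hypothesis on $m'$ gives decay of these kernels in the variable $\tau=t-\frac12x\cdot y$.

\begin{lem}\label{hker}
With $\omega=1+2^j|z|$, we have
$$\int_{\Hn}(\omega^{2a}+\omega^{2b}\tau^2)|K_{0,j}|^2\,dz\,dt\lesssim2^{jd}.$$
\end{lem}

\begin{proof}
Let $K=K_{0,j}$. By \eqref{conj}, $K^\lambda(z)=\varphi(\lambda)\lambda^nk_j(\sqrt\lambda z)$ for $\lambda>0$, so $\|K^\lambda\|_{j,a}\lesssim1$. By Plancherel's theorem in $t$, it remains to show that $\|(\tau K)^\lambda\|_{j,b}\lesssim1$ for $1/4\le\lambda\le4$. Since $\partial_\lambda\pi_\lambda(z,0)=i\pi_\lambda(z,0)(x\cdot\xi-\frac12x\cdot y)$, differentiating $W_\lambda(K^\lambda)=m\phi_{0,j}$ gives
$$W_\lambda((i\tau K)^\lambda)=m'\phi_{0,j}+m\phi_{0,j}'-i\sum_{r=1}^nW_\lambda(x_rK^\lambda)\,\xi_r .$$
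We conjugate by $U_\lambda$ and estimate the Weyl kernel of each term. The first has bounded $\|\cdot\|_{j,b}$ norm by hypothesis.

The second is a bounded combination of $\tilde m\varphi_j(H)$ and $\tilde m[\xi\cdot\nabla,\varphi_j(H)]$. Differentiating \eqref{conj} shows that the commutator has kernel $\pm(x\cdot\nabla_x-y\cdot\nabla_y)\psi_j$, which is $O(\theta_j)$. As $\xi\cdot\nabla$ is a quadratic polynomial in the $\mathbf A_r$ and $\mathbf A_r^*$, the commutator is unchanged by left multiplication with $\sum_{|j'-j|\le C}\varphi_{j'}(H)$. So the kernel of $\tilde m[\xi\cdot\nabla,\varphi_j(H)]$ is dominated by $\sum_{|j'-j|\le C}|k_{j'}|*\theta_j$, which has bounded $\|\cdot\|_{j,a}$ norm.

For the third term we use the identities
$$W(x_rk_j)=W(x_rk_j)W(\tilde\psi_j)+W(k_j)W(x_r\tilde\psi_j),\qquad W(\psi)\xi_r=W(i\partial_{x_r}\psi+\tfrac12y_r\psi).$$
They show that the kernel of $W(x_rk_j)\xi_r$ is dominated by $(\omega|k_j|)*\theta_j$. This has bounded $\|\cdot\|_{j,a-1}$ norm, and $b\le a-1$.
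\end{proof}

\begin{lem}\label{vector}
The map $(f_{i,j})\mapsto(K_{i,j}*f_{i,j})$ is bounded on $L^p(\Hn;\ell^2)$ for $1<p<\infty$.
\end{lem}

\begin{proof}
For $l\ge0$ let $K_{i,j,l}$ be the restriction of $K_{i,j}$ to $2^l\le1+2^{i+j}|z|<2^{l+1}$. Let $\mathbf T_l$ be the corresponding operator on sequences. By Lemma \ref{hker} and the Cauchy--Schwarz inequality,
$$|K_{0,j,l}*f|^2\lesssim\Gamma_{0,j,l}*|f|^2,\qquad\Gamma_{0,j,l}=\frac{2^{jd-2la}\,\one_{|z|\le2^{l+1-j}}}{1+4^{-l(a-b)}\tau^2}.$$
Here $\|\Gamma_{0,j,l}\|_1\approx2^{l(2n-a-b)}\le1$. Condition \eqref{hyp} is invariant under $m(\lambda)\mapsto U_r^{-1}m(r\lambda)U_r$, which corresponds to the automorphic dilations. So the same estimate holds for every $i$, with $\Gamma_{i,j,l}$ an $L^1$-normalised dilate of $\Gamma_{0,j,l}$.

Now $(z,t)=(iy,0)(x,0)(0,\tau)$. Thus convolution with $\Gamma_{i,j,l}$ is dominated, uniformly in $i,j,l$, by the composition of the Hardy--Littlewood maximal operators along three abelian subgroups. Its adjoint is dominated by their composition $\cM^*$ in the reverse order. Both compositions are bounded on $L^q(\Hn)$ for $q>1$, by Fubini's theorem. For $u\ge0$ we have
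$$\int\sum_{i,j}|K_{i,j,l}*f_{i,j}|^2u\lesssim\int\sum_{i,j}|f_{i,j}|^2\cM^*u ,$$
so $\mathbf T_l$ is bounded on $L^p(\ell^2)$ for $2<p<\infty$, uniformly in $l$. The same argument applies to $\mathbf T_l^*$ and covers $1<p<2$.

On $L^2(\ell^2)$ the norm of $\mathbf T_l$ is at most $\sup_{i,j,\lambda}\|K_{i,j,l}^\lambda\|_{L^1(\C^n)}\lesssim2^{-l(a-n)}$. Interpolation gives geometric decay in $l$ for each $1<p<\infty$, and we sum over $l$.
\end{proof}

The operator $\tilde m(\lambda)$ need not commute with $H$. The next lemma makes up for this.

\begin{lem}\label{orth}
For $j\ge0$ and $h\in\Z$ we have $\|\varphi_{j+h}(H)\tilde m(\lambda)\varphi_j(H)\|\lesssim2^{-|h|/4}$.
\end{lem}

\begin{proof}
We may assume $|h|\ge3$ and $j+h\ge0$. Then $\varphi_{j+h}\tilde\varphi_j=0$ and $\max\{j,j+h\}\ge|h|$. For every $i\ge0$,
$$\|[W(z),\varphi_i(H)]\|\le\int|\psi_i(u)|\,|\Im(z\cdot\bar u)|\,du\lesssim2^{-i}|z| .$$
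Commuting $W(z)$ with the factor of higher frequency, we find that $\varphi_{j+h}(H)W(z)\tilde\varphi_j(H)$ has norm $O(\min\{1,2^{-|h|}|z|\})$. Now $\tilde m\varphi_j(H)=\int k_j(z)W(z)\tilde\varphi_j(H)\,dz$, and $\int|k_j||z|^{1/4}dz\lesssim1$ because $a>n+\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heis}]
\emph{Sufficiency.} Let $S_{i,j}$ be the operator with multiplier $\phi_{i,j}$. It is a joint function of the right invariant sublaplacian and the central derivative. By \cite{MRS1}, a joint multiplier $F(\mu,\lambda)$ with $|(\mu\partial_\mu)^\alpha(\lambda\partial_\lambda)^\beta F|\le C_{\alpha,\beta}$ for all $\alpha,\beta$ defines a bounded operator on $L^p(\Hn)$, $1<p<\infty$. This applies uniformly to the sums $\sum\pm S_{i,j}$. By Khintchine's inequality, $f\mapsto(S_{i,j}f)$ is bounded from $L^p$ to $L^p(\ell^2)$. By duality, $(f_{i,j})\mapsto\sum S_{i,j}f_{i,j}$ is bounded from $L^p(\ell^2)$ to $L^p$.

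We have $T_m=\sum_{h\in\Z}V_h$, where $V_h$ has the multiplier $\sum_jU_\lambda\varphi_{j+h}(H)\tilde m(\lambda)\varphi_j(H)U_\lambda^{-1}$. Equivalently,
$$V_hf=\sum_{e_1,e_2,e_3\in\{-1,0,1\}}\ \sum_{i,j}S_{i+e_1,j+h}\big(K_{i,j}*S_{i+e_2,j+e_3}f\big).$$
By Lemma \ref{vector}, $V_h$ is bounded on every $L^p$, $1<p<\infty$, uniformly in $h$. By Lemma \ref{orth} and the bounded overlap of the supports of the $\varphi_j$, its norm on $L^2$ is $O(2^{-|h|/4})$. We interpolate and sum over $h$.

\emph{Necessity.} Suppose that \eqref{hyp} implies boundedness on $L^p$, where $1<p<2$. By the uniform boundedness principle, the norm of $T_m$ is at most $C_p$ times the supremum in \eqref{hyp}. Let $R$ be large and $S=R^{\max\{1,a-b\}}$. Choose a nonzero $\beta\in C_c^\infty(\R^n\times\R^n\times\R)$ supported close to $(e,0,1)$, where $|e|=1$. Put $\Theta(\zeta_1,\zeta_2,\lambda)=R^{-a}\beta e^{i\Phi}$, where
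$$\Phi=\begin{cases}R(|\zeta_1|^2+|\zeta_2|^2),&a-b\le1,\\ R(\lambda^2|\zeta_1|^2+|\zeta_2|^2)+S\lambda^2,&a-b>1.\end{cases}$$
In both cases $\Theta(\cdot,\lambda)$ is bounded in $L^\infty\cap L^2_a$ and $\partial_\lambda\Theta(\cdot,\lambda)$ is bounded in $L^\infty\cap L^2_b$, uniformly in $R$. Let $\kappa_\lambda$ be the kernel on $\R^d$ with multiplier $\Theta(\cdot,\lambda)$. For $r$ a large power of $2$, put
$$m(\lambda)=W\big(\eta\,r^d\kappa_\lambda(r\,\cdot)\big).$$
By \eqref{conj} and Lemma \ref{compare}, condition \eqref{hyp} holds uniformly in $R$ and $r$.

The convolution kernel of $T_m$ is $r^dG_r(rz,t)$, where $G_r^\lambda(z)=\lambda^n(\eta(\cdot/r)\kappa_\lambda)(\lambda x+iy)$. As $r\to\infty$, $G_r$ converges in the Schwartz space to a function $G$. Up to a reflection in $\lambda$, the Euclidean Fourier transform of $G$ is $\Theta(\zeta_1/\lambda,\zeta_2,\lambda)$. The change of variable $z\mapsto rz$ multiplies the term $\frac12\Im(z\cdot\bar u)$ of the group law by $r^{-2}$. So by Fatou's lemma, Euclidean convolution with $G$ is bounded on $L^p(\R^{d+1})$, uniformly in $R$. As the Fourier transform of $G$ is supported in a fixed compact set, it follows that $\|G\|_p\lesssim1$.

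We have $\|G\|_2\approx R^{-a}$ and $\|G\|_\infty\lesssim R^{-a}(R^dS)^{-1/2}$. When $a-b>1$, the second bound holds because the phase is the quadratic form $R|\zeta|^2+S\lambda^2$. When $a-b\le1$ it follows by stationary phase, since the Hessian of $|\zeta_1|^2/\lambda^2+|\zeta_2|^2$ has determinant $-2^{2n+1}|\zeta_1|^2\lambda^{-2n-4}\ne0$. Therefore
$$1\gtrsim\|G\|_p\ge\|G\|_2^{2/p}\|G\|_\infty^{1-2/p}\gtrsim R^{-a}(R^dS)^{\frac1p-\frac12}.$$
Letting $R\to\infty$ and then $p\to1$ gives $2a\ge2n+\max\{1,a-b\}$. This is the stated pair of conditions.
\end{proof}

\end{document}
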